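\documentclass[10pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\KK}{\mathsf{K}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sd}{sd}

\begin{document}
\title{Failure of the Knapp principle for algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider weighted $L^2$ estimates for solutions $e^{-itQ(D)}g$ of Schr\"odinger equations, where $Q$ is a nondegenerate quadratic form. If $Q$ is definite, a set can capture a large part of a solution only if it captures a large part of a Knapp example. We show that this principle is false if $Q$ has at least seven positive and seven negative eigenvalues. It fails for neighborhoods of a fixed intersection of four quadrics, even if Knapp examples of all shapes and all complex Gaussians are admitted as test functions.

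By the same mechanism, we show that the Fefferman--Phong box criterion for the lowest eigenvalue of $-\Delta+V$ does not extend to operators $P(D)+V(x)$ with nonnegative quartic polynomials $P$ and $V$ on $\R^8$.
\end{abstract}
\maketitle

\section{Introduction}

Knapp's example \cite{Str} is a function whose Fourier transform lives on a box and which is essentially constant on the dual box. It is the standard source of necessary conditions in Fourier restriction theory, and in many degenerate problems these conditions are also sufficient; see e.\,g.~\cite{Fe,PS,IM,Li}. This supports the \textbf{Knapp principle}: if a function can be concentrated on prescribed sets in space and frequency, then a pair of dual boxes is responsible. In this paper we disprove the principle for weighted extension estimates and for ground state energies. The proofs compare the best Knapp example with an explicit trial function adapted to a curved variety.

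Let $Q$ be a nondegenerate real quadratic form on $\R^d$ and let $\Omega\subset\R^d$ be a bounded convex neighborhood of the origin. With $D=-i\nabla$ and the unitary Fourier transform, we put
$$
\EE g(t,x)=\bigl(e^{-itQ(D)}g\bigr)(x).
$$
This is the extension operator of the paraboloid $\tau+Q(\xi)=0$ in $\R^{d+1}$. We write $\sigma$ for the image of Lebesgue measure on $\Omega$ under $\xi\mapsto(-Q(\xi),\xi)$. For a measurable set $W\subset\R^{d+1}$, the quantity of interest is
$$
\NN(W):=\sup\Bigl\{\int_W|\EE g|^2\,dt\,dx\::\:\|g\|_2=1,\ \supp\hat g\subset\Omega\Bigr\}.
$$
Two ellipsoids $T,T^*$ are called \textbf{dual} if
$$
T=\{X:|A^{-1}(X-X_0)|\le1\},\qquad T^*=\{\Xi:|A^{\top}(\Xi-\Xi_0)|\le1\}
$$
for an invertible matrix $A$ and arbitrary centers $X_0,\Xi_0$. The \textbf{Knapp constant} of $W$ is
$$
\KK(W):=\sup\{\sigma(T^*)\,|W\cap T|\::\:T,T^*\text{ dual}\}.
$$
Since $|(X-X_0)\cdot(\Xi-\Xi_0)|\le1$ on $T\times T^*$, the function $e^{-iX_0\cdot\Xi}1_{T^*}(\Xi)$ on the paraboloid shows that $\NN(W)\ge c_d\KK(W)$. If $W$ lies in a ball of radius $R\ge 1$, conservation of mass gives $\NN(W)\le2R$. A weak form of the Knapp principle then asks for some $\theta>0$ such that, for all such $W$ and all $\eps>0$,
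\begin{equation}\label{eq:K}
\frac{\NN(W)}{R}\le C_\eps R^\eps\Bigl(\frac{\KK(W)}{R}\Bigr)^{\theta}.
\end{equation}

For definite $Q$, inequality \eqref{eq:K} holds with $\theta=\frac2{d+2}$. This follows from a theorem of Carbery, Iliopoulou and Wang \cite{CIW}, which needs only the usual tubes of radius $R^{1/2}$ and length $R$. For indefinite $Q$ these tubes do not suffice, because the paraboloid contains lines. The same lines cause the losses in the decoupling theorem of \cite{BD}, and for surfaces in $\R^3$ Guth, Maldague and Oh \cite{GMO} removed these losses by admitting boxes of varying shapes. The question is therefore whether \eqref{eq:K}, which admits all shapes, holds in every signature. Our main result gives a negative answer.

\begin{thm}[Failure of the Knapp Principle]\label{thm:main}
Suppose that $Q$ has at least seven positive and seven negative eigenvalues. For every $R\ge1$ there is a set $W\subset[R,2R]\times B_{CR}(0)$, defined by at most six polynomial inequalities of degree at most four, with
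$$
\NN(W)\ge(1-CR^{-1/5})R\qquad\text{and}\qquad\KK(W)\le CR^{1-1/40}.
$$
Here $C$ depends only on $Q$ and $\Omega$. In particular, \eqref{eq:K} is false for every $\theta>0$.
\end{thm}

\begin{rmks}
1) We know of no place where \eqref{eq:K} is printed as a conjecture for indefinite $Q$. It is the direct extension of the bound from \cite{CIW}.

2) Cairo \cite{Ca} and Cairo--Zhang \cite{CZ} disproved the Mizohata--Takeuchi conjecture by means of weights with a rich additive structure. Those examples exist for convex surfaces and are compatible with \eqref{eq:K}. Our sets have bounded algebraic complexity. They contain long segments normal to the paraboloid, so they do not violate the Mizohata--Takeuchi bound.
\end{rmks}

The sets in Theorem \ref{thm:main} are explicit. Let $\Lambda\cong\R^6$ be the space of real skew-symmetric $4\times4$ matrices with the inner product $u\cdot v=\sum_{i<j}u_{ij}v_{ij}$, and let
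$$
\Pf u=u_{12}u_{34}-u_{13}u_{24}+u_{14}u_{23}
$$
be the Pfaffian. We write $x=(y,u,z,x')\in\R^4\times\Lambda\times\R^4\times\R^{d-14}$, with dual variables $\xi=(\eta,\omega,\zeta,\xi')$, and consider
\begin{equation}\label{eq:Q}
Q(\xi)=\eta\cdot\zeta+\Pf\omega+Q'(\xi'),
\end{equation}
where $Q'$ is any quadratic form. The variable $x'$ is absent if $d=14$. We define
\begin{equation}\label{eq:W}
W_{R,\rho}:=\{(t,x)\::\:R\le t\le2R,\ |y|\le R,\ |u|\le2R,\ |x'|\le R,\ |tz-uy|\le\rho t\}.
\end{equation}
By a \textbf{Gaussian} we mean a function $c\exp(-\frac12x\cdot Mx+\ell\cdot x)$ of $L^2$-norm one, where $\ell$ is a complex vector and $M$ is a complex symmetric matrix with positive definite real part.

\begin{thm}[Estimates for $W_{R,\rho}$]\label{thm:est}
Let $Q$ be given by \eqref{eq:Q}, let $1\le\rho\le R^{1/4}$, and put $W=W_{R,\rho}$. There is a constant $C=C(Q,\Omega)$ such that the following holds.
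\begin{enumerate}
\item[(i)] $\NN(W)\ge(1-C\rho^{-1})R$.
\item[(ii)] $\KK(W)\le CR\,(\rho^4/R)^{1/8}$.
\item[(iii)] $\int_W|\EE g|^2\,dt\,dx\le CR\,(\rho^4/R)^{1/11}$ for every Gaussian $g$.
\end{enumerate}
\end{thm}

\begin{rmks}
1) The threshold $\rho=R^{1/4}$ in (ii) is sharp. For this value, $W$ contains the ellipsoid $T$ with center $(\frac32R,0)$ whose axes in the variables $t,y,u,z,x'$ have lengths $R$, $R^{3/4}$, $R^{1/2}$, $R^{1/4}$, $R^{1/2}$. The dual ellipsoid centered at the origin satisfies $\sigma(T^*)|T|\ge cR$. Thus Knapp examples need thickness $R^{1/4}$, whereas general solutions need only a large constant thickness.

2) The theorem does not decide whether Knapp examples determine the \emph{unweighted} $L^2\to L^q$ restriction exponent of every analytic hypersurface. This holds in $\R^3$ by the work of Ikromov and M\"uller \cite{IM} and, as far as we know, is open in general dimension.
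\end{rmks}

We next turn to ground state energies. For nonnegative polynomials $P$ and $V$ on $\R^n$, let
$$
\lambda(P,V):=\inf_{f\in\mathcal S,\ \|f\|_2=1}\langle f,(P(D)+V)f\rangle,\qquad
\mathsf B(P,V):=\inf_{T,T^*\text{ dual}}\Bigl(\sup_{T^*}P+\sup_TV\Bigr).
$$
Gaussian trial functions give $\lambda\le C\mathsf B$, where $C$ depends only on $n$ and the degrees. For $P=|\xi|^2$, the reverse inequality is a theorem of Fefferman and Phong, and cubes suffice; see \cite[Chapter II]{Fe}. It is explained in \cite{Fe} that general symbols call for boxes which are bent by canonical transformations. We show that straight boxes are already inadequate for symbols of the form $P(\xi)+V(x)$.

On $\R^8=\R^2\times\R^{2\times2}\times\R^2$, with variables $x=(y,m,z)$ and $\xi=(\eta,\mu,\zeta)$, we define the $\R^2$-valued polynomials
\begin{equation}\label{eq:pq}
q(x)=z-my,\qquad p(\xi)=\bigl(\eta_1+\mu_{22}\zeta_1-\mu_{12}\zeta_2,\ \eta_2-\mu_{21}\zeta_1+\mu_{11}\zeta_2\bigr).
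\end{equation}

\begin{thm}[Failure of the Box Criterion]\label{thm:gs}
For $0<\kappa\le1$, let $P_\kappa=|p|^2+\kappa|\xi|^4$ and $V_\kappa=|q|^2+\kappa|x|^4$. Then
$$
\lambda(P_\kappa,V_\kappa)\le C\kappa^{1/7}\qquad\text{and}\qquad\mathsf B(P_\kappa,V_\kappa)\ge\tfrac12 .
$$
Moreover, $\langle g,(P_\kappa(D)+V_\kappa)g\rangle\ge1$ for every Gaussian $g$.
\end{thm}

Our last result concerns annihilating pairs. Two sets $E,F$ are called strongly annihilating if $\|1_F\mathcal F1_E\|_{2\to2}<1$, where $\mathcal F$ is the Fourier transform. Shubin, Vakilian and Wolff \cite{SVW} derived this property from the smallness of the densities of $E$ and $F$ on a suitable family of balls. Smallness on all dual pairs of ellipsoids turns out to be insufficient.

\begin{thm}\label{thm:pair}
For $\delta>0$, let $E_\delta=\{|q|\le\delta\}$ and $F_\delta=\{|p|\le\delta\}$. Then $\|1_{F_\delta}\mathcal F1_{E_\delta}\|_{2\to2}=1$, although
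$$
|E_\delta\cap T|\,|F_\delta\cap T^*|\le C\delta\qquad\text{for all dual ellipsoids }T,T^*\subset\R^8.
$$
\end{thm}

All bounds for Knapp examples and Gaussians come from one expression. For quadratic polynomials $b_1,\dots,b_4$ on phase space and the standard symplectic matrix $J$, it reads
\begin{equation}\label{eq:tetrad}
\nabla b_4\cdot Jb_3''\,Jb_2''\,J\nabla b_1,
\end{equation}
where $b''$ denotes the Hessian. A Gaussian can localize all four observables only if \eqref{eq:tetrad} is small, whereas the usual uncertainty relations involve only Poisson brackets. We choose the $b_j$ so that \eqref{eq:tetrad} is large everywhere but cancels from the brackets.

The underlying algebra has classical relatives. The expression \eqref{eq:tetrad} is analogous to Cohn's tetrads \cite{Co}, which are symmetrized products of four matrices that are not Jordan polynomials. Our varieties are modeled on the spinor variety and the Grassmannian of planes in five-space, which are standard examples of varieties with small duals \cite{Ein}. Exact Fourier identities for algebraic phases are studied in \cite{EKP}. None of these results is needed in the proofs. We do not know the smallest signature for which \eqref{eq:K} fails, nor the smallest dimension in which the box criterion fails.

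In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:est}. The lower and upper estimates in the latter are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Section~\ref{sec:gs} contains the proofs of Theorems~\ref{thm:gs} and~\ref{thm:pair}. Two lemmas on quadratic polynomials and Gaussians are given in the appendices.

\section{Failure of the Knapp Principle: Proof of Theorem \ref{thm:main}}\label{sec:main}

The form $\eta\cdot\zeta+\Pf\omega$ has signature $(7,7)$. By Sylvester's theorem, a linear change of the variable $\xi$ brings $Q$ into the form \eqref{eq:Q}. We apply the dual change to $x$. This maps dual ellipsoids to dual ellipsoids and replaces $\Omega$ by another bounded convex neighborhood of the origin. The two Jacobians cancel, so $\NN$ and $\KK$ are unchanged.

Now take $W=W_{R,\rho}$ with $\rho=R^{1/5}$. After squaring the norms, \eqref{eq:W} consists of at most six polynomial inequalities of degree at most four. On $W$ we have $|z|\le\rho+|u||y|/t\le3R$, so $W\subset[R,2R]\times B_{CR}(0)$. Since $\rho^4/R=R^{-1/5}$, the two bounds follow from Theorem~\ref{thm:est}(i) and (ii). If \eqref{eq:K} were true, we would obtain $1\le C_\eps R^{\eps-\theta/40}$ for all large $R$, which is impossible for $\eps<\theta/40$. \hfill$\square$

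\section{Lower estimates for $\NN(W_{R,\rho})$}\label{sec:lower}

In this section we prove Theorem~\ref{thm:est}(i). For $\zeta,y\in\R^4$ let $\zeta\wedge y\in\Lambda$ have the entries $\zeta_iy_j-\zeta_jy_i$, and put $*u=\nabla\Pf(u)$. Then $*$ is a symmetric involution of $\Lambda$, and
\begin{equation}\label{eq:alg}
\Pf u=\tfrac12\,u\cdot{*u},\qquad\zeta\cdot uy=u\cdot(\zeta\wedge y),\qquad\zeta\cdot u\zeta=0,\qquad\Pf(\zeta\wedge y)=0.
\end{equation}
For $t>0$ and a function $G=G(y,v,w,x')$ we define
$$
(U_tG)(y,u,z,x')=t^{-3}e^{i\Pf(u)/t}\,G\Bigl(y,\frac ut,z-\frac{uy}t,x'\Bigr).
$$
The substitution has Jacobian $t^{-6}$, so $U_t$ is unitary on $L^2(\R^d)$.

\begin{lemma}\label{lem:conj}
For $G\in C_c^\infty(\R^d)$ we have
$$
(D_t+Q(D))\,U_tG=U_t\Bigl[D_y\cdot D_w+t^{-2}\Pf(D_v)-t^{-2}(*D_v)\cdot(D_w\wedge y)+Q'(D_{x'})\Bigr]G.
$$
\end{lemma}

\begin{proof}
Let $L=D_v-D_w\wedge y$. Its six components commute with each other. The chain rule and \eqref{eq:alg} give
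\begin{equation}\label{eq:chain}
D_zU_t=U_tD_w,\qquad D_yU_t=U_t(D_y+vD_w),\qquad D_uU_t=U_t(*v+t^{-1}L)
\end{equation}
and
\begin{equation}\label{eq:time}
D_t(U_tG)=U_t\bigl(3it^{-1}-\Pf v-t^{-1}v\cdot L\bigr)G.
\end{equation}
Since $v$ is skew-symmetric, $(D_y+vD_w)\cdot D_w=D_y\cdot D_w$. Since $L\cdot v=v\cdot L-6i$, we also have
$$
\Pf(*v+t^{-1}L)=\Pf v+\frac{v\cdot L+L\cdot v}{2t}+\frac{\Pf L}{t^2}
=\Pf v+t^{-1}v\cdot L-3it^{-1}+t^{-2}\Pf L .
$$
The first three terms on the right cancel against \eqref{eq:time}. Finally, the components of $D_v$, $D_w$ and $y$ commute, so the last identity in \eqref{eq:alg} yields $\Pf L=\Pf(D_v)-(*D_v)\cdot(D_w\wedge y)$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $1\le\rho\le R^{1/4}$. There is a function $g$ with $\|g\|_2=1$ and $\supp\hat g\subset\Omega$ such that
$$
\int_{\{x\,:\,(t,x)\in W_{R,\rho}\}}|\EE g(t,x)|^2\,dx\ge1-\frac C\rho\qquad\text{for all }t\in[R,2R].
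$$
\end{proposition}

\begin{proof}
We may assume that $\rho$ is larger than a given constant, since otherwise the claim is trivial for large $C$. Fix a nonzero function $\chi\in C_c^\infty(B_1(0))$ and let
$$
G=c\,\chi\bigl(y/R,\ \rho^{1/2}v,\ w/\rho,\ x'/R\bigr),\qquad F(t)=U_tG,
$$
where $c$ is chosen so that $\|G\|_2=1$. For $R\le t\le2R$, the function $F(t)$ has norm one and vanishes unless $(t,x)\in W_{R,\rho}$.

When applied to $G$, the operators $D_y,D_v,D_w,D_{x'}$ produce the factors $R^{-1},\rho^{1/2},\rho^{-1},R^{-1}$. On the support of $G$ we have $|y|\le R$ and $|v|\le\rho^{-1/2}$. Hence Lemma~\ref{lem:conj} gives, for $R\le t\le 2R$,
$$
\|(D_t+Q(D))F(t)\|_2\le C\Bigl(\frac1{R\rho}+\frac\rho{R^2}+\frac1{R\rho^{1/2}}+\frac1{R^2}\Bigr)\le\frac C{R\rho^{1/2}}.
$$
By Duhamel's formula,
\begin{equation}\label{eq:duh}
\|e^{-i(t-R)Q(D)}F(R)-F(t)\|_2\le C\rho^{-1/2}\qquad\text{for }R\le t\le2R.
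\end{equation}
In the same way, \eqref{eq:chain} gives
$$
\|\nabla_xF(R)\|_2\le C\bigl(\rho^{-1}+R^{-1}+\rho^{-1/2}+\rho^{1/2}R^{-1}\bigr)\le C\rho^{-1/2}.
$$
Choose a closed ball $B\subset\Omega$ centered at the origin. The last bound implies $\|(1-1_B(D))F(R)\|_2\le C\rho^{-1/2}$. By \eqref{eq:duh}, the function $g_0=e^{iRQ(D)}1_B(D)F(R)$ therefore satisfies
$$
\|\EE g_0(t)-F(t)\|_2\le C\rho^{-1/2}\qquad\text{for }R\le t\le2R.
$$
For large $\rho$ it follows that $\|g_0\|_2\ge\frac12$, and that $\EE g_0(t)$ has mass at most $C/\rho$ outside the support of $F(t)$. The claim holds with $g=g_0/\|g_0\|_2$.
\end{proof}

Integration over $t\in[R,2R]$ yields Theorem~\ref{thm:est}(i).

\section{Upper estimates for Knapp examples and Gaussians}\label{sec:upper}

We now prove parts (ii) and (iii) of Theorem~\ref{thm:est}. The polynomials
$$
a_j(t,x)=tz_j-(uy)_j,\qquad j=1,\dots,4,
$$
satisfy $|a_j|\le2R\rho$ on $W_{R,\rho}$. Let $A_j$ be the Hessian of $a_j$ in the variable $x$, and let $H$ be the Hessian of $Q$. These matrices are constant.

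\begin{lemma}\label{lem:id}
For any two points $(t,x)$ and $(\tilde t,\tilde x)$ we have
$$
\nabla_xa_4(\tilde t,\tilde x)\cdot HA_3HA_2H\,\nabla_xa_1(t,x)=-t\tilde t.
$$
\end{lemma}

\begin{proof}
All $x'$-components vanish, and we omit them. We have
$$
\nabla_xa_j=(ue_j,\,-e_j\wedge y,\,te_j),\qquad H(\eta,\omega,\zeta)=(\zeta,*\omega,\eta),
$$
and therefore
$$
HA_j(\dot y,\dot u,\dot z)=\bigl(0,\,-{*(e_j\wedge\dot y)},\,\dot ue_j\bigr).
$$
The first component of $H\nabla_xa_1$ is $te_1$. Thus $HA_2H\nabla_xa_1$ has first component $0$ and second component $t\,{*(e_1\wedge e_2)}=t\,e_3\wedge e_4$. Since $(e_3\wedge e_4)e_3=-e_4$, applying $HA_3$ gives the vector $(0,0,-te_4)$. Its inner product with $\nabla_xa_4(\tilde t,\tilde x)$ is $-t\tilde t$.
\end{proof}

\begin{proposition}\label{prop:knapp}
For all dual ellipsoids $T,T^*\subset\R^{d+1}$ we have
$$
\sigma(T^*)\,|W_{R,\rho}\cap T|\le CR\,(\rho^4/R)^{1/8}.
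$$
\end{proposition}

\begin{proof}
Let $A$ be the matrix that defines $T$ and $T^*$, and let $\Xi_0$ be the center of $T^*$. We may assume that there is a point $X_1\in W_{R,\rho}\cap T$. We first shorten $T$ in the time direction. For $X=(t,x)$ put
$$
\|X\|^2=|A^{-1}X|^2+t^2/R^2,
$$
let $\|\cdot\|_*$ be the dual norm, and define
$$
T_1=\{\|X-X_1\|\le3\},\qquad T_2=\{\|\Xi-\Xi_0\|_*\le2\}.
$$
The product $|T_1||T_2|$ depends only on $d$, and $W_{R,\rho}\cap T\subset T_1$. Moreover, $\|\Xi\|_*\le|A^\top\Xi|$ and $\|(\tau,0)\|_*\le R|\tau|$. Hence $T_2$ contains $T^*+(\tau,0)$ for $|\tau|\le1/R$. With $\Phi(\tau,\xi)=\tau+Q(\xi)$, Fubini's theorem gives
$$
\frac2R\,\sigma(T^*)\le|\{\Xi\in T_2:|\Phi(\Xi)|\le1/R\}|.
$$
Let $\alpha=\max_j\sup_{T_1}|a_j|$ and $\beta=\sup_{T_2}|\Phi|$. By Lemma~\ref{lem:poly}(ii),
\begin{equation}\label{eq:dens}
\begin{aligned}
|W_{R,\rho}\cap T|&\le C|T_1|\,(R\rho/\alpha)^{1/2},\\
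\sigma(T^*)&\le CR|T_2|\min\{1,(R\beta)^{-1/2}\}\le CR|T_2|(R\beta)^{-3/8}.
\end{aligned}
\end{equation}
The Hessian of $\Phi$ is $\Phi''=0\oplus H$. In terms of space-time gradients and Hessians, Lemma~\ref{lem:id} thus says that
$$
\nabla a_4(X_1)\cdot\Phi''a_3''\,\Phi''a_2''\,\Phi''\nabla a_1(X_1)=-t_1^2,
$$
where $t_1\ge R$ is the time coordinate of $X_1$. By Lemma~\ref{lem:poly}(i),
$$
\|\nabla a_j(X_1)\|_*\le\alpha,\qquad\|a_j''X\|_*\le4\alpha\|X\|,\qquad\|\Phi''\Xi\|\le4\beta\|\Xi\|_*.
$$
Consequently $R^2\le4^5\alpha^4\beta^3$. Multiplying the two bounds in \eqref{eq:dens}, we obtain
$$
\sigma(T^*)\,|W_{R,\rho}\cap T|\le CR\Bigl(\frac{R\rho^4}{\alpha^4\beta^3}\Bigr)^{1/8}\le CR\,(\rho^4/R)^{1/8},
$$
as claimed.
\end{proof}

A Gaussian solution need not be localized to an ellipsoid in space-time, since it may spread or rotate. Part (iii) therefore requires a separate argument.

\begin{proposition}\label{prop:gauss}
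For every Gaussian $g$ we have
$$
\Theta:=\frac1R\int_{W_{R,\rho}}|\EE g|^2\,dt\,dx\le C(\rho^4/R)^{1/11}.
$$
\end{proposition}

\begin{proof}
Let $M(t)\in[0,1]$ be the mass of $\EE g(t)$ on the time slice of $W_{R,\rho}$. The set of $t\in[R,2R]$ with $M(t)\ge\Theta/2$ has measure at least $\Theta R/2$. So it contains two times $t,\tilde t$ with $|t-\tilde t|\ge\Theta R/4$. We put $t_1=t_3=t$ and $t_2=t_4=\tilde t$.

Let $Z$ be the normal random vector in phase space whose density is the Wigner function of $g$; see Appendix~\ref{app:gauss}. With $\pi_s(x,\xi)=x+sH\xi$, the vector $\pi_sZ$ has the density $|\EE g(s)|^2$. The quadratic polynomials $b_j=a_j(t_j,\pi_{t_j}(\cdot))$ therefore satisfy
$$
\mathbb P\bigl(|b_j(Z)|\le2R\rho\bigr)\ge\Theta/2.
$$
By Lemma~\ref{lem:poly}(iii), their standard deviations obey $\sd(b_j)\le CR\rho\,\Theta^{-2}$.

On the other hand, $\nabla b_j=\pi_{t_j}^\top\nabla_xa_j$ and $b_j''=\pi_{t_j}^\top A_j\pi_{t_j}$, while $\pi_sJ\pi_{s'}^\top=(s'-s)H$. By Lemma~\ref{lem:id},
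$$
|\nabla b_4\cdot Jb_3''Jb_2''J\nabla b_1|=|t-\tilde t|^3\,t\tilde t\ge c\,\Theta^3R^5
$$
at every point. Lemma~\ref{lem:gauss} now gives $\Theta^3R^5\le CR^4\rho^4\Theta^{-8}$, which is the claim.
\end{proof}

Propositions~\ref{prop:knapp} and~\ref{prop:gauss} complete the proof of Theorem~\ref{thm:est}.

\section{Ground states and annihilating pairs in $\R^8$}\label{sec:gs}

Let $p$ and $q$ be given by \eqref{eq:pq}. We again begin with the trial functions.

\begin{lemma}\label{lem:trial}
For $0<\eps\le1$ there is $f_\eps\in C_c^\infty(\R^8)$ with $\|f_\eps\|_2=1$ such that
$$
\supp f_\eps\subset\{|q|\le\eps,\ |x|\le C\eps^{-3}\},\qquad\|p(D)f_\eps\|_2\le C\eps,\qquad\|\Delta f_\eps\|_2\le C\eps^{-6}.
$$
\end{lemma}

\begin{proof}
Consider the unitary operator $(UG)(y,m,z)=e^{i\det m}G(y,m,z-my)$. Conjugation $D\mapsto U^{-1}DU$ fixes $D_z$ and acts on the other derivatives by
\begin{equation}\label{eq:conj8}
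D_{y_k}\mapsto D_{y_k}-\sum_jm_{jk}D_{z_j},\qquad
D_{m_{jk}}\mapsto D_{m_{jk}}+\frac{\partial\det m}{\partial m_{jk}}-y_kD_{z_j}.
\end{equation}
Hence
\begin{align*}
U^{-1}p_1(D)U-p_1(D)&=-m_{11}D_{z_1}-m_{21}D_{z_2}+(m_{11}-y_2D_{z_2})D_{z_1}+(m_{21}+y_2D_{z_1})D_{z_2}=0,\\
U^{-1}p_2(D)U-p_2(D)&=-m_{12}D_{z_1}-m_{22}D_{z_2}+(m_{12}+y_1D_{z_2})D_{z_1}+(m_{22}-y_1D_{z_1})D_{z_2}=0.
\end{align*}
Thus $U$ commutes with $p(D)$. Fix a nonzero $\chi\in C_c^\infty(B_1(0))$, let $G_\eps=c\,\chi(\eps y,\eps^2m,z/\eps)$ have norm one, and put $f_\eps=UG_\eps$. The statement on the support is clear, and
$$
\|p(D)f_\eps\|_2=\|p(D)G_\eps\|_2\le C\eps.
$$
In the variables $(\eps y,\eps^2m,z/\eps)$, the operator $D_z$ and the operators on the right of \eqref{eq:conj8} have polynomial coefficients of size $O(\eps^{-3})$. This gives the bound for $\Delta f_\eps$.
\end{proof}

The counterpart of Lemma~\ref{lem:id} is the identity
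\begin{equation}\label{eq:id8}
\nabla p_1(\xi)\cdot q_1''\,p_2''\,\nabla q_2(x)=-1\qquad\text{for all }x,\xi\in\R^8.
\end{equation}
Indeed, in terms of coordinate vectors we have $p_2''\nabla q_2(x)=e_{m_{11}}+y_1e_{z_1}$. The matrix $q_1''$ maps this vector to $-e_{\eta_1}$, and $\partial p_1/\partial\eta_1=1$.

For dual ellipsoids $T,T^*$ we put $\alpha=\max_j\sup_T|q_j|$ and $\beta=\max_j\sup_{T^*}|p_j|$. Evaluating \eqref{eq:id8} at the centers and using Lemma~\ref{lem:poly}(i), we find $1\le\beta\cdot4\alpha\cdot4\beta\cdot\alpha$, that is,
\begin{equation}\label{eq:ab}
\alpha\beta\ge\tfrac14.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gs}]
Lemma~\ref{lem:trial} gives $\lambda(P_\kappa,V_\kappa)\le C(\eps^2+\kappa\eps^{-12})$, and we choose $\eps=\kappa^{1/14}$. By \eqref{eq:ab},
$$
\sup_{T^*}P_\kappa+\sup_TV_\kappa\ge\alpha^2+\beta^2\ge\tfrac12.
$$
Finally, let $g$ be a Gaussian. We apply Lemma~\ref{lem:gauss} to
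$$
(b_1,b_2,b_3,b_4)=\bigl(q_2(x),p_2(\xi),q_1(x),p_1(\xi)\bigr).
$$
By \eqref{eq:id8}, the expression \eqref{eq:tetrad} has modulus one, so $\prod_j\sd(b_j)\ge\frac1{16}$. The marginals of the Wigner function are $|g|^2$ and $|\hat g|^2$. Therefore
$$
\langle g,(P_\kappa(D)+V_\kappa)g\rangle\ge\sum_{j=1}^4\sd(b_j)^2\ge4\Bigl(\prod_{j=1}^4\sd(b_j)\Bigr)^{1/2}\ge1,
$$
which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
For $\eps\le\min\{\delta,1\}$, the function $f_\eps$ is supported in $E_\delta$, and Chebyshev's inequality gives $\|\hat f_\eps\|_{L^2(\R^8\setminus F_\delta)}\le C\eps/\delta$. Letting $\eps\to0$, we see that the operator norm equals one. By Lemma~\ref{lem:poly}(ii) and \eqref{eq:ab},
$$
|E_\delta\cap T|\,|F_\delta\cap T^*|\le C(\delta/\alpha)^{1/2}(\delta/\beta)^{1/2}|T||T^*|\le C\delta,
$$
since $|T||T^*|$ is an absolute constant.
\end{proof}

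\appendix

\section{A Lemma on Quadratic Polynomials}

\begin{lemma}\label{lem:poly}
Let $b\not\equiv0$ be a real polynomial of degree at most two on $\R^n$. Let $\|\cdot\|$ be a norm induced by an inner product, with dual norm $\|\cdot\|_*$. Put $T=\{\|X-X_0\|\le1\}$ and $M=\sup_T|b|$, and let $\eps>0$.
\begin{enumerate}
\item[(i)] $\|\nabla b(X_0)\|_*\le M$ and $\|b''X\|_*\le4M\|X\|$ for all $X$.
\item[(ii)] $|\{X\in T:|b(X)|\le\eps\}|\le C_n(\eps/M)^{1/2}|T|$.
\item[(iii)] If $Z$ is a nondegenerate normal random vector, then
$\mathbb P(|b(Z)|\le\eps)\le C\eps^{1/2}\bigl(\mathbb E\,b(Z)^2\bigr)^{-1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
After an affine change of variables, $T$ is the Euclidean unit ball. Part (i) then follows from
$$
2\nabla b(0)\cdot X=b(X)-b(-X),\qquad X\cdot b''X=b(X)+b(-X)-2b(0)
$$
and the symmetry of $b''$. Part (ii) is the Remez inequality of Brudnyi and Ganzburg \cite{BG} in degree two. Part (iii) is the inequality of Carbery and Wright \cite[Theorem 8]{CW} for log-concave measures, again in degree two.
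\end{proof}

\section{An Uncertainty Relation for Gaussians}\label{app:gauss}

Every Gaussian on $\R^n$ can be written as
$$
g(x)=c\,e^{i\xi_0\cdot x}\exp\bigl(-\tfrac12(x-x_0)\cdot(A+iB)(x-x_0)\bigr)
$$
with real symmetric matrices $A>0$ and $B$. Its Wigner function is the density of the random vector
$$
Z=Z_0+2^{-1/2}SY,\qquad Z_0=(x_0,\xi_0),\qquad
S=\begin{pmatrix}A^{-1/2}&0\\-BA^{-1/2}&A^{1/2}\end{pmatrix},
$$
where $Y$ is standard normal in $\R^{2n}$. We have $SJS^\top=J$ for $J=\bigl(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\bigr)$. The two marginals of the Wigner function are $|g|^2$ and $|\hat g|^2$, and $e^{-itQ(D)}$ transports it by the map $(x,\xi)\mapsto(x+t\nabla Q(\xi),\xi)$. For these standard facts see \cite[Chapters 1 and 4]{Fo}. We write $\sd(b)$ for the standard deviation of $b(Z)$.

\begin{lemma}\label{lem:gauss}
For real polynomials $b_1,\dots,b_4$ of degree at most two on $\R^{2n}$ we have
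$$
|\nabla b_4(Z_0)\cdot Jb_3''Jb_2''J\nabla b_1(Z_0)|\le16\prod_{j=1}^4\sd(b_j).
$$
\end{lemma}

\begin{proof}
Put $v_j=S^\top\nabla b_j(Z_0)$ and $M_j=S^\top b_j''S$. Then
$$
b_j(Z)=b_j(Z_0)+2^{-1/2}v_j\cdot Y+\tfrac14Y\cdot M_jY,\qquad\text{so}\qquad
\sd(b_j)^2=\tfrac12|v_j|^2+\tfrac18\operatorname{tr}M_j^2.
$$
Thus $|v_j|\le\sqrt2\sd(b_j)$ and $\|M_j\|\le\sqrt8\sd(b_j)$. Since $J=SJS^\top$, the left side of the claim equals $|v_4\cdot JM_3JM_2Jv_1|$. As $J$ is orthogonal, this is at most $|v_4|\,\|M_3\|\,\|M_2\|\,|v_1|$.
\end{proof}

\end{document}
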